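\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}[section]
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\NOR}{\mathsf{NOR}}
\newcommand{\Ex}{\mathbb E}

\begin{document}
\title{\bf Optimal localizability of the approximation method for constant-depth circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pich proved that constant-depth lower bounds obtained by Razborov's approximation method extend to circuits with arbitrary oracles of arity $m$, with a loss exponential in $m$. We reduce this loss and prove, unconditionally, that the new exponent is optimal for every fixed number of oracle layers. In particular, the quadratic increase of depth in Pich's theorem is necessary.

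We also show that the largest lower bound the method can give for $n$ variables and fixed depth $D\ge4$ is $2^{n/(D-1)}$, up to a polynomial in $n$, and that the method is complete for constant-depth circuits without any inessential variables. These results answer three questions of Pich.
\end{abstract}

\section{Introduction}

\noindent{\bf Approximation method.} A lower bound by the approximation method \cite{R85,R89} starts from a \emph{model} $\M$, in which every connective is replaced by an inexact operation. One shows that the disagreement between a target function $f$ and any function produced by the model cannot be covered by few of the sets on which single operations err. For depth $D$, the least size of such a cover is denoted by $\rho_D(f,\M)$. It is a lower bound on the size of depth $D$ circuits for $f$. The bounds of Razborov and Smolensky \cite{R87,S87} have this form.
\bigskip

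\noindent{\bf Locality barrier.} Hardness magnification theorems usually compute a problem by a small circuit containing oracles of small arity. They cannot be combined with lower bounds that remain valid in the presence of such oracles \cite{CHOPRS}. Pich \cite[Theorem 5]{P} showed that this affects all models with exact negation. If $f$ has $n$ variables and a circuit of depth $d$ and size $s$ with $k$ oracles of arity $m$, then
\begin{equation}\label{e:pich}
\rho_{d(2d+6)}(f,\M)\le s+poly\big(kdn(2^{m/d}+1)\big).
\end{equation}
He asked whether $2^{m/d}$ can be replaced by $2^{m^{O(1/d)}}$, whether $\rho_d(f,\M)\le 2^{n^{O(1/d)}}$ always holds, and whether the method is complete for constant-depth circuits.

\subsection{Our contribution}

\subsubsection{Limitations: The exact cost of an oracle}

The sharpest statement uses the variant $\rho^*_D\le\rho_D$ in which negations do not count towards depth. View negations as marks on wires, and call a wire \emph{plain} if both its ends are $\wedge$ or $\vee$ gates. An oracle circuit has \emph{type} $(\ell,p)$ if every path contains at most $\ell$ oracles and at most $p$ plain wires.

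\begin{theorem}[Optimal localizability, cf.\ Theorems \ref{t:up} and \ref{t:low}]\label{t:main}
Fix $\ell\ge1$, $p\ge0$ and $D\ge3\ell+p+1$, and let $r:=\lfloor (D-p-1)/\ell\rfloor$.
\begin{itemize}
\item[1.] If $f$ has $n$ variables and a circuit of type $(\ell,p)$ and size $s$ with $k$ oracles of arity at most $m$, then every model $\M$ satisfies
$$\rho^*_D(f,\M)\le s+O(kmn^3\,2^{m/r}).$$
\item[2.] There are such functions $f$ with $n,s,k\le2^{o(m)}$, and models $\M$, for which
$$\rho^*_D(f,\M)\ge2^{m/r-o(m)}.$$
\end{itemize}
\end{theorem}

Our results also apply to the original measure $\rho_D$.
\smallskip

\noindent{\bf A smaller loss.} Theorem \ref{t:up} with $r=2d+5$ improves (\ref{e:pich}), under the same hypotheses, to
$$\rho_{d(2d+6)}(f,\M)\le s+O\big(k(m+d)n^3\,2^{m/(2d+5)}\big).$$

\noindent{\bf What cannot be improved.} The depth $d(2d+6)$ in (\ref{e:pich}) cannot be replaced by $o(d^2)$. No depth depending only on $d$ allows replacing $2^{m/d}$ by $2^{o(m)}$, cf.\ Corollary \ref{c:quad}. This answers the first question negatively.
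\smallskip

\noindent{\bf The reach of the method.} Pich \cite[Theorem 4]{P} bounded $\rho_D$ by roughly $2^{8n/D}$. For each fixed $D\ge4$ we obtain
$$\Omega\big(2^{n/(D-1)}/n^2\big)\le\max_{f,\M}\rho_D(f,\M)\le O\big(n^4\,2^{n/(D-1)}\big),$$
cf.\ Corollary \ref{c:max}. This answers the second question negatively.

\subsubsection{Completeness}

The third question has a positive answer. If $f$ has no circuit of depth $D+6$ and size $t^{O(D)}$, where $t$ is at least a constant multiple of $n$, then $\rho_D(f,\M)=\Omega(t/\log t)$ for some model on the same $n$ variables, cf.\ Theorem \ref{t:comp}. Thus every superpolynomial lower bound against ${\sf AC}^0$, including those proved by random restrictions, can be obtained by the approximation method.

Pich \cite[Problem 2]{P} also asked his second question for functions with polynomial-size nondeterministic circuits. By completeness, this case is equivalent to asking whether these functions have depth $d$ circuits of size $2^{n^{O(1/d)}}$ for all large $d$. We do not decide that.

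\subsubsection{Proof methods}

The upper bound follows the plan of \cite{R89,P}. From Razborov we take the reduction of a function to random functions and the sampling of error sets. From Pich we take the division of variables into blocks and the gate-by-gate treatment of oracle circuits. Three changes remove all wasted layers. Each layer, rather than each pair of layers, processes a block. A biased random self-reduction replaces the parity and the approximate majority at the top, and fits into the last two layers. Finally, the bottom layer is made monotone by restricting to slices, in the spirit of Berkowitz \cite{B}, so that it merges with the gates below.

For the lower bounds we build models from noisy formulas. A gate with very many noisy inputs is nearly constant, so the model can replace it by a constant. The remaining formulas are few enough for a union bound. To handle several oracle layers, we let oracles compute pointers into the input. The lowest layers of a formula have too short a description to predict these pointers. To them the pointers look like a random restriction, and the switching lemma removes them.

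\subsection{Related work}

We know of no earlier improvement of (\ref{e:pich}). Razborov \cite{R89} proved completeness for general circuits using many inessential variables. This became the fusion method, see \cite{CO} for a recent account. Pich \cite[Theorem 8]{P} gave a complete fusion method for constant depth, but left open the construction of corresponding models. Nonconstructive models, for a generalized method and almost all functions, appear in \cite{R97}.

Combining a random function with gadgets that survive restrictions goes back to Andreev \cite{An}. The moment argument in Claim \ref{cl:pointer} is the multi-instance technique for random oracles with advice \cite{IK,CGLQ}. A similar calculation is used against formulas in \cite{CKMS}. The minimax step in Theorem \ref{t:comp} follows the standard arguments for anticheckers and hard-core sets \cite{LY,I}.

\subsection{Open problems}

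\noindent{\bf Polynomial factors.} We do not claim that the factor $kmn^3$ is optimal. The analogous question for general circuits \cite[Problem 1]{P} is not addressed here.
\smallskip

\noindent{\bf Constructive models.} Our models are chosen at random. Do the lower bounds survive if the operations must be computable in polynomial time from truth-tables?

\section{Preliminaries}

$\F_n$ is the set of Boolean functions of $n$ variables, which we also view as subsets of $\{0,1\}^n$. A $c$-\emph{junta} is a function depending on at most $c$ variables. We write $|a|$ for the Hamming weight of a string $a$. Circuits use $\neg$ and unbounded fan-in $\wedge,\vee$, and their size is the number of gates. Oracle circuits may also use gates computing arbitrary, possibly different, functions of ordered inputs. Depth counts all gates unless stated otherwise.

We use the following standard results.
\smallskip

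\noindent{\bf Chernoff bounds.} If $Y$ is a sum of independent $[0,1]$-valued variables and $b>0$, then
\begin{equation}\label{e:ch}
\Pr[Y\ge b]\le(e\,\Ex Y/b)^b,\qquad \Pr[Y\le\Ex Y/2]\le e^{-\Ex Y/8}.
\end{equation}

\noindent{\bf Switching lemma} \cite{H}, \cite[\S4.4]{OD}. Leave each variable free independently with probability $\theta$, and fix the others uniformly. The restriction of a DNF of width $w$ has decision tree depth at least $b$ with probability at most $(5\theta w)^b$.
\smallskip

\noindent{\bf Approximate majority} \cite{Aj}. Monotone depth 3 circuits of polynomial size can accept all strings with more than a $3/4$ fraction of ones and reject all strings with less than a $1/4$ fraction.

\subsection{Approximation models}

We use the legitimate models of \cite{P} with exact negation, as in (\ref{e:pich}).

\begin{definition}[Model]
A model of order $n$ is a set $\M\subseteq\F_n$ which contains the constants and variables and is closed under $\neg$, together with commutative operations $\overline\vee,\overline\wedge$ on $\M$ of every arity $a\ge2$. For $\circ\in\{\vee,\wedge\}$, the error set with arguments $g_1,\dots,g_a\in\M$ is $\circ(g_1,\dots,g_a)\oplus\overline\circ(g_1,\dots,g_a)$.
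\end{definition}

We also apply $\overline\circ$ to sets $S\subseteq\M$. If $|S|\le1$, we put $\overline\circ S:=\circ S$, and no error set is needed.

Let $\M_D$ consist of the functions obtained by evaluating oracle-free circuits of depth at most $D$, and of any size, with $\overline\vee,\overline\wedge$ in place of $\vee,\wedge$. Define $\M^*_D\supseteq\M_D$ in the same way without counting negations.

\begin{definition}[Distance]
$\rho_D(f,\M)$ is the least number of error sets with arguments in $\M_{D-1}$ whose union contains $f\oplus g$ for some $g\in\M_D$. It is $\infty$ if there is no such cover. The distance $\rho^*_D(f,\M)$ is defined likewise from $\M^*_{D-1}$ and $\M^*_D$.
\end{definition}

Both distances are nonincreasing in $D$, and $\rho^*_D\le\rho_D$. Here $\rho_D$ is the symmetric distance of \cite{P}. Razborov's asymmetric distance is at least as large, so our lower bounds hold for it too.

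\section{Limitations}

\begin{theorem}[Localizability]\label{t:up}
Let $f\in\F_n$ have an oracle circuit of size $s$, depth $d$ and type $(\ell,p)$, with $k$ oracles of arity at most $m$. For every model $\M$ of order $n$ and every integer $r\ge3$,
$$\max\big\{\rho_{d+\ell r}(f,\M),\ \rho^*_{\ell r+p+1}(f,\M)\big\}\le s+O\big(k(m+r)n^3\,2^{m/r}\big).$$
The implicit constant is absolute.
\end{theorem}

\begin{proof}
Put $u:=\lceil m/r\rceil$ and pad each oracle with constant inputs to arity $ru$. Let $\circ_j$ be $\vee$ for odd $j$ and $\wedge$ for even $j$. The following lemma handles one oracle.

\begin{lemma}\label{l:oracle}
Let $y=(y^1,\dots,y^r)$ map $\{0,1\}^n$ to $(\{0,1\}^u)^r$. Suppose that outside a set $Z\subseteq\{0,1\}^n$, each literal $y^j_i,\neg y^j_i$ and each clause $\bigvee_{i\in I}y^1_i$, $I\subseteq[u]$, agrees with a member of $\M_w$. Then for every $h\in\F_{ru}$ there are a set $S\subseteq\M_{w+r-1}$ and $O(run^32^u)$ error sets with arguments in $\M_{w+r-2}$ such that
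$$h(y)=\circ_{r+1}S$$
outside $Z$ and these error sets. The same holds with $\M^*$ in place of $\M$.
\end{lemma}

The connective in the conclusion is exact, which will let us merge it with later gates. We first deduce the theorem. We process the gates in topological order and collect error sets. All agreements are meant outside the union $Z$ of the sets collected so far.
\smallskip

\noindent{\bf Negations counted.} We represent each gate by a member of $\M$ that agrees with it. An ordinary gate costs one level and at most one error set. Consider an oracle whose inputs are represented in $\M_w$. Using at most $2^u$ error sets, we represent the literals and clauses of Lemma \ref{l:oracle} in $\M_{w+1}$. The lemma gives $S\subseteq\M_{w+r}$, and after one more error set the oracle is represented by $\overline\circ_{r+1}S\in\M_{w+r+1}$. So an oracle costs $r$ extra levels. The output is represented in $\M_{d+\ell r}$, and all arguments of error sets lie in $\M_{d+\ell r-1}$.
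\smallskip

\noindent{\bf Negations not counted.} Call a function $w$-\emph{simple} if it agrees with $\bigvee S$ for some $S\subseteq\M^*_w$. A disjunction of $w$-simple functions is $w$-simple. At the price of one error set, a $w$-simple function and its negation are represented in $\M^*_{w+1}$, and then both are $(w+1)$-simple.

Give each oracle weight $r$ and each plain wire weight $1$. Let $w(G)$ be the largest weight of a path ending in a node $G$. We maintain the following.
\begin{itemize}
\item If $G$ is a variable, a constant or an oracle, then $G$ and $\neg G$ are $w(G)$-simple.
\item If $G$ is a $\vee$ or $\wedge$ gate, then at least one of $G,\neg G$ is $w(G)$-simple.
\end{itemize}
For each gate we also spend one error set to represent $G$ and $\neg G$ in $\M^*_{w(G)+1}$.

Suppose $G$ is a $\vee$ or $\wedge$ gate. Every predecessor is $w(G)$-simple in both polarities: either the first item applies to it, or it is joined to $G$ by a plain wire. One of $G,\neg G$ is a disjunction of these functions, as required.

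Suppose $G$ is an oracle, and put $w:=w(G)-r$. After absorbing negations into the oracle, all its inputs are $w$-simple. So are all positive clauses in them. Hence $2^u$ error sets suffice to represent the literals and clauses of Lemma \ref{l:oracle} in $\M^*_{w+1}$. Apply the lemma to the oracle and to its negation. If $\circ_{r+1}=\wedge$, negate the two resulting identities. In either case $G$ and $\neg G$ are $(w+r)$-simple.

The output is thus represented in $\M^*_{\ell r+p+1}$, and all arguments of error sets lie in $\M^*_{\ell r+p}$. Both constructions use $s+O(krun^32^u)$ error sets. This proves the theorem, since $ru\le m+r$ and $2^u\le2\cdot2^{m/r}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:oracle}]
We identify the literals and clauses with their representatives in $\M_w$. The \emph{neutral} value is $0$ for $\vee$ and $1$ for $\wedge$. For $2\le j\le r$ and $a\in\{0,1\}^u$, let $\Lambda_j(a)$ be the set of literals of block $y^j$ which take the neutral value of $\circ_j$ when $y^j=a$.

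For $0\le v\le u$, $1\le j\le r-1$ and $g\in\F_{ju}$, define $T^v_j(g)\subseteq\M_{w+j-1}$ by
\begin{align*}
T^v_1(g)&:=\Big\{\bigvee_{i:\,a_i=0}y^1_i\ \Big|\ a\in\{0,1\}^u,\ |a|=v,\ g(a)=0\Big\},\\
T^v_j(g)&:=\Big\{\overline\circ_j\big(\Lambda_j(a)\cup T^v_{j-1}(g_a)\big)\ \Big|\ a\in\{0,1\}^u\Big\}\qquad(j\ge2),
\end{align*}
where $g_a$ is $g$ with its last block fixed to $a$.

Consider $x\notin Z$ and $v=|y^1(x)|$. Among the strings $a$ of weight $v$, only $a=y^1(x)$ gives a clause vanishing at $x$. Hence
\begin{equation}\label{e:base}
\circ_2T^v_1(g)=g(y^1)\quad\text{at }x.
\end{equation}
Let $j\ge2$, and suppose that $x$ avoids the error sets of the $2^u$ operations displayed in $T^v_j(g)$. The members with $a\ne y^j(x)$ then take the non-neutral value of $\circ_j$, which is neutral for $\circ_{j+1}$. Hence
\begin{equation}\label{e:step}
\circ_{j+1}T^v_j(g)=\circ_jT^v_{j-1}(g_{y^j(x)})\quad\text{at }x.
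\end{equation}

\noindent{\bf Step I (random functions).} Let $q:=8n$, and let $\nu$ be the neutral value of $\circ_r$. Call a random function \emph{biased} if its values are independent and each differs from $\nu$ with probability $1/q$. Fixing a block of a biased function gives a biased function.

For $2\le j\le r-1$, let $\bm\delta_{j,a,v}$ be the error set of $\overline\circ_j(\Lambda_j(a)\cup T^v_{j-1}(\bm g))$ for biased $\bm g\in\F_{(j-1)u}$. By (\ref{e:base}), (\ref{e:step}) and induction on $j$, for $x\notin Z$, $v=|y^1(x)|$ and biased $\bm g\in\F_{(r-1)u}$,
\begin{equation}\label{e:pi}
\Pr\big[\circ_rT^v_{r-1}(\bm g)\ne\bm g(y^1,\dots,y^{r-1})\text{ at }x\big]\le\pi(x):=\sum_{j=2}^{r-1}\sum_a\Pr[x\in\bm\delta_{j,a,v}].
\end{equation}
Sample $nq^2$ independent copies of each $\bm\delta_{j,a,v}$. An input with $\pi(x)>q^{-2}$ escapes all of them with probability less than $e^{-n}$. So we can fix $O(run^32^u)$ error sets covering all such inputs. Add them to $Z$.

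For $b\in\{0,1\}^u$, let $W_b$ be the result of applying $\overline\circ_{r+1}$ to the literals of block $y^1$ which take the value $1-\nu$ when $y^1=b$. Add these $2^u$ error sets to $Z$. Outside $Z$, we have $W_b=\nu$ if and only if $y^1\ne b$. Since $r\ge3$, also $W_b\in\M_{w+1}\subseteq\M_{w+r-2}$.
\smallskip

\noindent{\bf Step II (reducing $h$ to random functions).} Given $a\in\{0,1\}^u$, sample $\bm g_1,\dots,\bm g_q\in\F_{(r-1)u}$ as follows. Independently for each argument $z$, choose a uniform $\bm\iota(z)\in[q]$, and let
$$\bm g_i(z)\ne\nu\iff\begin{cases}\bm\iota(z)=i&\text{if }h(z,a)\ne\nu,\\ \bm\iota(z)=1&\text{if }h(z,a)=\nu.\end{cases}$$
Each $\bm g_i$ is biased. For every $z$, the value $\circ_r(\bm g_1(z),\dots,\bm g_q(z))$ differs from $h(z,a)$ with probability at most $1/q$. Call $\bigcup_iT^v_{r-1}(\bm g_i)$ an $(a,v)$-\emph{packet}. An $(a,v)$-\emph{term} is a set
$$R=\Lambda_r(a)\cup\{W_b\mid |b|\ne v\}\cup P_1\cup\dots\cup P_n\subseteq\M_{w+r-2},$$
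where the $P_i$ are independent $(a,v)$-packets. For each pair $(a,v)$, sample $n$ independent terms.

Fix $x\notin Z$. Terms with $(a,v)\ne(y^r(x),|y^1(x)|)$ satisfy $\circ_rR\ne\nu$ at $x$. For the remaining pair, (\ref{e:pi}) shows that a packet $P$ has $\circ_rP\ne h(y)$ at $x$ with probability at most $1/q+q\cdot q^{-2}=1/(4n)$. If $h(y(x))=\nu$, the probability that no term has $\circ_rR=\nu$ is therefore at most $4^{-n}$. If $h(y(x))\ne\nu$, the probability that some term has $\circ_rR=\nu$ is at most $n(4n)^{-n}\le4^{-n}$.

By a union bound, we can fix the terms so that at every $x\notin Z$, $h(y)=\nu$ exactly when some term has $\circ_rR=\nu$. In other words, $h(y)$ is $\circ_{r+1}$ of the functions $\circ_rR$. Let $S$ consist of the functions $\overline\circ_rR$, and collect their $n(u+1)2^u$ error sets. The proof for $\M^*$ is identical.
\end{proof}

\section{Completeness and optimality}

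\subsection{Models from noisy formulas}

Fix integers $n,c\ge1$ and $t\ge2$. Let $\Phi_0$ be the set of $c$-juntas in $\F_n$, called \emph{leaves}. Let $\Phi_{j+1}$ consist of the leaves and the formal expressions $\OR(S)$ and $\NOR(S)$, for $S\subseteq\Phi_j$ with $1\le|S|\le t$. Then $\Phi_j\subseteq\Phi_{j+1}$. Negation acts on leaves as usual and exchanges $\OR(S)$ with $\NOR(S)$. We write $\Phi_j(n,c)$ when the parameters matter.

Put $J:=|\Phi_0|$, so that $4\le J\le2^{2^c}n^c$. For $j\ge1$,
\begin{equation}\label{e:count}
\log_2|\Phi_j|\le L_j-2,\qquad\text{where }L_j:=2Jt^{j-1}.
\end{equation}
This follows by induction from $|\Phi_1|\le3\cdot2^J$ and $|\Phi_{j+1}|\le3|\Phi_j|^t$. For $c=1$ we have $J=2n+2$ and $L_j\le8nt^{j-1}$.

\begin{definition}[Evaluation]
Let $f\in\F_n$ and let $\mu$ be a distribution on $\{0,1\}^n$. An $(f,\mu)$-evaluation of $\Phi_D$ is a map $E:\Phi_D\to\F_n$ which fixes the leaves, commutes with negation, and satisfies
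\begin{itemize}
\item[\rm(E1)] $\mu\big(E(\OR(S))\oplus\bigvee_{\psi\in S}E(\psi)\big)\le1/t$ for all $\OR(S)\in\Phi_D$;
\item[\rm(E2)] $\mu(E(\phi)\oplus f)\ge1/5$ for all $\phi\in\Phi_D$.
\end{itemize}
\end{definition}

An evaluation only deals with fan-in at most $t$, and it may depend on the syntax of a formula. A model must handle every fan-in and sees only functions. The next lemma bridges the gap.

\begin{lemma}\label{l:model}
The following holds for a sufficiently large absolute integer $A$. Let $D\ge2$, $c=1$, $t\ge An$ and $H:=AL_D$. Suppose that $\mu(x)\le1/H$ for all $x$, and that $\Phi_D$ has an $(f,\mu)$-evaluation $E$. Then $\rho^*_D(f,\M)\ge t/(A\ln t)$ for some model $\M$ of order $n$.
\end{lemma}

\begin{proof}
Let $\epsilon:=16(\ln t)/t$. A \emph{noise pattern} $\omega$ independently labels each $\OR(S)\in\Phi_{D-1}$ by $0$, $1$ or $*$, with probabilities $\epsilon$, $\epsilon$ and $1-2\epsilon$. Define $\phi^\omega$ recursively. Leaves are unchanged. If $\OR(S)$ is labelled by a constant, it becomes that constant. Otherwise it becomes $\OR(S^\omega)$, where $S^\omega:=\{\psi^\omega\mid\psi\in S\}$. Finally, $\NOR(S)^\omega:=\neg\,\OR(S)^\omega$. This map preserves each $\Phi_j$, $j\le D-1$.

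Choose an independent pattern $\omega_x$ for every input $x$, and put
$$[\phi](x):=E(\phi^{\omega_x})(x),\qquad [S]:=\bigvee_{\psi\in S}[\psi].$$

\begin{claim}\label{cl:noise}
The patterns can be fixed so that:
\begin{itemize}
\item[\rm(a)] $\mu([\OR(S)]\oplus[S])\le18\epsilon$ for all $\OR(S)\in\Phi_{D-1}$;
\item[\rm(b)] $\mu([S]\oplus f)\ge1/12$ and $\mu([S]\oplus\neg f)\ge1/12$ for all $\OR(S)\in\Phi_D$;
\item[\rm(c)] if $|S|>t$, then $\mu(\neg[S])\le1/t$ for $S\subseteq\Phi_{D-2}$, and $\mu(\neg[S])\le1/10$ for $S\subseteq\Phi_{D-1}$.
\end{itemize}
\end{claim}

Multiplied by $H$, each measure considered below is a sum over $x$ of independent $[0,1]$-valued variables, so (\ref{e:ch}) applies.

In (a), a disagreement at $x$ requires either that $\omega_x$ labels $\OR(S)$ by a constant, or that $x$ lies in the set in (E1) for $S^{\omega_x}$. All the $\omega_x$ have the same distribution, so the expected measure is at most $2\epsilon+1/t\le3\epsilon$. Thus (a) fails for a given $S$ with probability at most $(e/6)^{18\epsilon H}\le2^{-H/t}=2^{-AL_{D-1}}$. There are at most $2^{L_{D-1}}$ sets $S$.

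In (b), apply (E1) to $\OR(S^\omega)$, and (E2) to this formula and its negation. Both expected measures are at least $1/5-1/t\ge1/6$. So (b) fails for a given $S$ with probability at most $2e^{-AL_D/48}$. There are at most $2^{L_D}$ sets $S$.

In (c), $S$ contains more than $t-(2n+2)\ge t/2$ non-leaves. It therefore contains a set $S_0$ of $\lceil t/4\rceil$ non-leaves, no two of which are negations of each other. It suffices to bound $\mu(\neg[S_0])$ for all such $S_0$. Each member of $S_0$ is forced to $1$ by its top label with probability $\epsilon$, independently of the others. Hence $\Pr[[S_0](x)=0]\le(1-\epsilon)^{t/4}\le t^{-4}$. For $\gamma\ge1/t$ it follows that
$$\Pr[\mu(\neg[S_0])\ge\gamma]\le(et^{-3})^{\gamma H}\le2^{-\gamma H}.$$
For $\gamma=1/t$ there are at most $2^{L_{D-1}}$ sets $S_0\subseteq\Phi_{D-2}$ to consider. For $\gamma=1/10$ there are at most $2^{L_D}$ sets $S_0\subseteq\Phi_{D-1}$. If $A$ is large, all the failure probabilities sum to less than $1$. This proves the claim.
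\smallskip

Let $\mathcal G_j:=\{[\phi]\mid\phi\in\Phi_j\}$ for $j\le D-1$. These sets are closed under negation. For each $g\in\mathcal G_{D-2}$, fix a formula $\phi_g$ of least depth with $[\phi_g]=g$. Take $\M:=\F_n$. If $g_1,\dots,g_a\in\mathcal G_{D-2}$, let $S:=\{\phi_{g_1},\dots,\phi_{g_a}\}$ and
$$\overline\vee(g_1,\dots,g_a):=\begin{cases}[\OR(S)]&\text{if }|S|\le t,\\ 1&\text{if }|S|>t.\end{cases}$$
On all other tuples, let $\overline\vee$ be the exact disjunction. Define $\overline\wedge$ from $\overline\vee$ by De Morgan's law. These operations are commutative. By (a) and (c), every error set has measure at most $18\epsilon$.

Induction gives $\M^*_j\subseteq\mathcal G_j$ for $j\le D-1$. So each $g\in\M^*_D$ is, up to negation, either a member of $\mathcal G_{D-1}$ or an exact disjunction of such members. That is, $g$ or $\neg g$ equals $[S]$ for a nonempty $S\subseteq\Phi_{D-1}$. If $|S|\le t$, then $\mu(g\oplus f)\ge1/12$ by (b). If $|S|>t$, then $g$ is within $1/10$ of a constant by (c), so $\mu(g\oplus f)\ge1/10$ by (E2). Covering $g\oplus f$ thus takes at least $1/(216\epsilon)\ge t/(A\ln t)$ error sets.
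\end{proof}

\begin{corollary}[The largest distance]\label{c:max}
Fix $D\ge2$. For almost all $f\in\F_n$, some model has $\rho^*_D(f,\M)=\Omega(2^{n/(D-1)}/n^2)$. If $D\ge4$, then $\rho_D(f,\M)=O(n^42^{n/(D-1)})$ for all $f$ and $\M$.
\end{corollary}

\begin{proof}
Let $\mu$ be uniform and $t:=\lfloor(2^n/(8An))^{1/(D-1)}\rfloor$, so that $AL_D\le2^n$. A random $f$ is within distance $1/4$ of a given formula with probability at most $e^{-2^n/16}$. By (\ref{e:count}), for almost all $f$ the ordinary evaluation of formulas is an $(f,\mu)$-evaluation, and Lemma \ref{l:model} applies. For the upper bound, view $f$ as a single oracle and use Theorem \ref{t:up} with $r=D-1$.
\end{proof}

\begin{theorem}[Completeness]\label{t:comp}
Let $f\in\F_n$, $D\ge2$ and $t\ge An$. Either $\rho^*_D(f,\M)\ge t/(A\ln t)$ for some model of order $n$, or $f$ has an oracle-free circuit of depth $D+6$ and size $t^{O(D)}$.
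\end{theorem}

\begin{proof}
Suppose there is no such model. Let $c=1$ and $H=AL_D=t^{O(D)}$. If $2^n\le H$, a DNF suffices. Otherwise, apply Lemma \ref{l:model} to the ordinary evaluation. For every $\mu$ with $\max_x\mu(x)\le1/H$, some $\phi\in\Phi_D$ must differ from $f$ on measure less than $1/5$. By the minimax theorem, there is a random $\bm\phi\in\Phi_D$ whose expected error is at most $1/5$ under all these distributions. Taking uniform distributions on sets of size $H$, we see that fewer than $H$ inputs have $\Pr[\bm\phi(x)\ne f(x)]>1/5$.

By Chernoff's bound, there are $O(n)$ samples of $\bm\phi$ such that, on every other input, less than a quarter of them err. Push their negations to the variables and take their approximate majority. This has depth at most $D+4$ and size $t^{O(D)}$. Two more layers correct the exceptional inputs, using one clause or minterm for each.
\end{proof}

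\subsection{Several layers of oracles}

\begin{theorem}[Optimality]\label{t:low}
Fix integers $\ell,r\ge1$ and $p\ge0$, and a real $\gamma>0$. For all sufficiently large $m$ there are $n\le2^{\gamma m}$, a function $f\in\F_n$ and a model $\M$ with
$$\rho^*_{\ell(r+1)+p}(f,\M)\ge2^{(1/r-\gamma)m},$$
such that $f$ has a circuit of type $(\ell,p)$ and size at most $2^{\gamma m}$ with oracles of arity at most $m$. If $p=0$, the circuit has depth $2\ell-1$.
\end{theorem}

Theorem \ref{t:main} follows from Theorems \ref{t:up} and \ref{t:low}, because its choice of $r$ gives $\ell r+p+1\le D\le\ell(r+1)+p$.

\begin{proof}
Fix $0<\beta<\min\{\gamma/3,1/(r+1)\}$, and let $t:=\lfloor2^{(1-\beta)m/r}\rfloor$. A \emph{lift} of $f'\in\F_{n'}$ with address length $a$ is a function
$$f(y_1,\dots,y_{n'},X):=f'\big(X_{1,h_1(y_1)},\dots,X_{n',h_{n'}(y_{n'})}\big).$$
Here each \emph{address} $y_i$ is a block of $a$ variables, $X$ is an $n'\times N$ matrix of variables called \emph{cells}, and $h_i:\{0,1\}^a\to[N]$ are fixed maps. A \emph{long} lift has $a=m$ and \emph{gain} $j=r+1$. A \emph{short} lift has $a=\lceil\beta m\rceil$ and gain $j=1$. For both kinds,
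\begin{equation}\label{e:gain}
t^{j-1}\le2^{a-\beta m}.
\end{equation}

\begin{lemma}\label{l:lift}
Fix a finite sequence of kinds of lifts, and let $D$ be $r+1$ plus the sum of their gains. Fix $c\ge1$ and $\eta>0$. For all sufficiently large $m$ there are $n\le2^{\eta m}$ and $f\in\F_n$, obtained from a member of $\F_m$ by successive lifts of these kinds, such that $AL_D\le2^n$ and $\Phi_D(n,c)$ has an $(f,\mu)$-evaluation for the uniform distribution $\mu$.
\end{lemma}

Apply the lemma with $c=1$ and $\eta=\beta$ to $\ell-1$ long lifts followed by $p$ short lifts. Then $D=\ell(r+1)+p$. Since $\beta<(1-\beta)/r$, we have $t\ge An$ for large $m$. Lemma \ref{l:model} gives a model with $\rho^*_D(f,\M)\ge t/(A\ln t)$.

We now describe a circuit for $f$, starting from the output. The initial function is one oracle. A long lift is computed by
$$X_{i,h_i(y_i)}=\bigvee_{b\in[N]}\big(X_{i,b}\wedge(h_i(y_i)=b)\big),$$
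where each disjunct is one oracle of arity $m+1$. So far we have $2\ell-1$ layers, alternating between oracles and $\vee$ gates, with no plain wire.

In a short lift, both $X_{i,h_i(y_i)}$ and its negation have a DNF and a CNF with $2^a+1$ gates, obtained by listing the addresses. We compose these forms so that adjacent layers have the same connective, and merge those layers. If $p\ge1$, the short lifts then occupy $p+1$ layers of $\wedge,\vee$ gates above the literals. They contribute at most $p$ plain wires to any path.

The circuit has type $(\ell,p)$ and size $O(n2^{\beta m})=O(2^{2\beta m})$. Running the construction with $m-1$ in place of $m$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:lift}]
We use induction on the number of lifts, for all $c$ and $\eta$ simultaneously. Implicit constants may depend on all the fixed parameters. We may assume $\eta\le\beta/(2c)$, so that $n\le2^{\eta m}$ implies $J=O(2^{\beta m/2})$.

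With no lifts, take $n=m$. Then $L_{r+1}=2Jt^r=o(2^m)$. As in Corollary \ref{c:max}, a random $f$ and the ordinary evaluation work.

Now let the last lift have address length $a$ and gain $j$. Choose an integer constant
$$w\ge\max\{c,\ 16/\beta,\ 4j(j+4)/\eta\},$$
and put $c':=w+4^w$. Apply the induction hypothesis to the earlier lifts, with parameters $c'$ and $\eta/4$. It gives $f'\in\F_{n'}$ and an evaluation $E'$ of $\Phi_{D-j}(n',c')$. Put $N:=\lceil2^{\eta m/2}\rceil$ and $n:=n'(a+N)$. For large $m$ we have $n\le2^{\eta m}$ and $AL_D=2^{O(m)}\le2^n$.

\begin{claim}\label{cl:switch}
Fix $\phi\in\Phi_j(n,c)$, values of all addresses, a set $I$ of fewer than $w$ rows, and a selected cell in each row of $I$. Independently select a uniform cell in each other row, and assign uniform bits to all unselected cells. The function computed by the restricted $\phi$ is a $c'$-junta except with probability $O(2^{-4m})$.
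\end{claim}

To prove the claim, first fix all cells in the rows of $I$ arbitrarily. To the other cells apply $j$ independent random restrictions with $\theta:=N^{-1/(2j)}\le2^{-\eta m/(4j)}$, one for each level of $\phi$. The leaves have decision tree depth at most $w$. If all children of a gate have decision tree depth at most $w$, then the gate or its negation is a DNF of width $w$, and the switching lemma applies. There are at most $t^j\le2^{jm}$ gates. Hence the restricted $\phi$ has decision tree depth at most $w$, and so is a $2^w$-junta, except with probability
$$2^{jm}(5\theta w)^w=O(2^{-4m}).$$

Each cell outside $I$ remains free independently with probability $N^{-1/2}$. So every row outside $I$ has a free cell with probability at least $1-n'e^{-\sqrt N}\ge1/2$. Condition on this event, which at most doubles the failure probability. In each such row, select a uniform free cell and assign uniform bits to the other free cells. By symmetry, the result on these rows has exactly the distribution in the claim.

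Finally, fix the unselected cells of $I$, and take a union bound over the at most $2^w$ assignments to the selected cells of $I$. If each assignment leaves a $2^w$-junta, the restricted $\phi$ depends on at most $w+4^w$ variables. This proves the claim.
\smallskip

Given $h=(h_1,\dots,h_{n'})$ and an input $x$, let $\sigma(x)$ be the restriction which leaves the cells $X_{i,h_i(y_i)}$ free and fixes all other variables as in $x$. Let $z(x)\in\{0,1\}^{n'}$ be the values of these cells in $x$. Call $\phi\in\Phi_j(n,c)$ \emph{bad} at $x$ if the function $\phi|_{\sigma(x)}\in\F_{n'}$ is not a $c'$-junta.

\begin{claim}\label{cl:pointer}
There is $h$ such that each $\phi\in\Phi_j(n,c)$ is bad on at most a $2^{1-3m}$ fraction of inputs.
\end{claim}

Choose $\bm h$ uniformly, fix $\phi$, and let $\bm F$ be the fraction of inputs at which $\phi$ is bad. Put $L:=L_j$. Then $\Ex\bm F^L$ is the probability that $\phi$ is bad at each of $L$ independent uniform inputs. Reveal these inputs one at a time, together with the values of $\bm h$ that they use.

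Condition on any history. Call a row of the next input \emph{old} if its address has already occurred in that row. Rows are old independently, each with probability at most $L/2^a$. By (\ref{e:gain}), for large $m$,
$$n'L/2^a\le2^{\eta m/4}\cdot2J\cdot2^{-\beta m}\le2^{-\beta m/4}.$$
So the probability of having $w$ or more old rows is at most $2^{-\beta mw/4}\le2^{-4m}$. In the rows that are not old, the selected cells are uniform and independent. Thus Claim \ref{cl:switch} applies whenever there are fewer than $w$ old rows. The conditional probability that $\phi$ is bad at the next input is therefore $O(2^{-4m})$, which is at most $2^{-3m}$ for large $m$.

It follows that $\Ex\bm F^L\le2^{-3mL}$, and Markov's inequality gives $\Pr[\bm F\ge2^{1-3m}]\le2^{-L}$. Since $|\Phi_j|<2^L$, the claim follows.
\smallskip

Fix this $h$, and let $f$ be the corresponding lift of $f'$. For $\sigma=\sigma(x)$, we translate each $\phi\in\Phi_D(n,c)$ into $\phi^\sigma\in\Phi_{D-j}(n',c')$. If $\phi\in\Phi_j$, then $\phi^\sigma$ is a leaf: it is $\phi|_\sigma$ if this is a $c'$-junta, and the constant $\phi|_\sigma(0,\dots,0)$ otherwise. If $\phi\notin\Phi_j$, keep its top connective and translate its children. Define
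$$E(\phi)(x):=E'\big(\phi^{\sigma(x)}\big)(z(x)).$$
This map commutes with negation. If $\phi\in\Phi_j$ is not bad at $x$, then $E(\phi)(x)$ is the true value $\phi(x)$. In particular, $E$ fixes the leaves, because $c\le c'$.

For uniform $x$, the string $z(x)$ is uniform and independent of $\sigma(x)$, and $f(x)=f'(z(x))$. Conditioning on $\sigma(x)$, we inherit (E2) from $E'$, and likewise (E1) for $\OR(S)\notin\Phi_j$. For $\OR(S)\in\Phi_j$, a disagreement in (E1) requires that $\OR(S)$ or one of its children is bad. By Claim \ref{cl:pointer}, this has probability at most $(t+1)2^{1-3m}\le1/t$.
\end{proof}

\begin{corollary}[Quadratic depth is necessary]\label{c:quad}
If (\ref{e:pich}) holds with some depth $D(d)$ in place of $d(2d+6)$, and with a polynomial independent of $d$, then $D(d)=\Omega(d^2)$. For no fixed $d,D\ge1$ does $\rho_D(f,\M)\le poly(s,k,n)\,2^{o(m)}$ hold for all models and all oracle circuits of depth at most $d$.
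\end{corollary}

\begin{proof}
Let $B$ be the degree of the polynomial. Apply Theorem \ref{t:low} with $p=0$, $\ell=\lceil d/2\rceil$ and $r=\lceil D(d)/\ell\rceil$. The circuit has depth at most $d$, and $\rho_{D(d)}\ge\rho^*_{\ell(r+1)}$. Letting $m\to\infty$ and then $\gamma\to0$ gives $1/r\le B/d$. Hence $D(d)\ge\ell(d/B-1)=\Omega(d^2)$. The second statement follows from Corollary \ref{c:max}, with $f$ viewed as a single oracle.
\end{proof}

\end{document}
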